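\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\ov}{ov}
\title{On host graphs for which density one half forces a transversal tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a graph on $r$ vertices, and let $G$ be a subgraph of a blow-up of $H$ with density greater than $1/2$ along every edge of $H$. For which $H$ must $G$ have a connected transversal? Badakhshian, Falgas-Ravry and Sharifzadeh proved that it must if $\delta(H)\geq r-2$, and that $1/2$ cannot be lowered for any non-complete $H$.

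For large $r$ we weaken their hypothesis to $\delta(H)\geq r/2+1$, which is within one of best possible. We reach the same conclusion when $H$ has isoperimetric number at least $Cr^{2/3}$, and when $H=K_{s,t}$ with $s\leq t\leq\max\{2s,2^s/(64s^4)\}$, where the base $2$ is optimal. In particular the threshold for $K_{s,s}$ equals $1/2$ for every $s\geq2$. This answers a question of those authors and confirms a conjecture of McGuigan.
\end{abstract}

\section{Introduction}
\subsection{Background}
Density Tur\'an problems ask how dense the pairs of parts of a multipartite graph must be before a given structure can be found using one vertex from each part. Bondy, Shen, Thomass\'e and Thomassen~\cite{BSTT} solved this problem for the triangle. Nagy~\cite{Nagy} considered blow-ups of a general host graph and found the thresholds for trees and cycles.

Badakhshian, Falgas-Ravry and Sharifzadeh~\cite{BFS} studied the density needed for a \emph{connected} transversal. For the host graph $K_r$ they showed that the threshold is below $1/2$, and Lengler, Martinsson, Petrova, Schnider, Steiner, Weber and Welzl~\cite{LMP} proved that it tends to $(3-\sqrt5)/2$. Once a single edge is deleted from the host graph, the threshold becomes $1/2$. Our subject is how much more can be deleted before it rises again.

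\subsection{Setting of this paper}
Let $H$ be a graph on $r$ vertices. An \emph{$H$-partite graph} is a finite graph $G$ with parts $V_j$, $j\in V(H)$, whose edges only join parts that are adjacent in $H$, together with positive vertex weights $w$ summing to $1$ on each part. For $X,Y\subseteq V(G)$, let $e(X,Y)$ be the sum of $w(x)w(y)$ over adjacent pairs $(x,y)\in X\times Y$. The \emph{density} of $G$ is
\[d_H(G):=\min\{e(V_j,V_k):\ jk\in E(H)\}.\]
A \emph{transversal} is a subgraph induced by one vertex from each part. Following~\cite{BFS}, we write $\mathcal T_r$ for the family of $r$-vertex trees, and $\pi_H(\mathcal T_r)$ for the supremum of $d_H(G)$ over $H$-partite graphs $G$ with no connected transversal.

\begin{theorem}[Badakhshian, Falgas-Ravry, Sharifzadeh~\cite{BFS}]\label{thm:BFS}
If $r\geq4$ and $H$ is obtained from $K_r$ by deleting a non-empty matching, then $\pi_H(\mathcal T_r)=1/2$.
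\end{theorem}

The same authors asked whether $\pi_{K_{s,s}}(\mathcal T_{2s})=1/2$. McGuigan~\cite{McG} proved this for $s>7000$ and for $s\in\{2,3\}$, and conjectured that it holds in general.

\subsection{Results}
We first settle this conjecture, and show that the two sides may even differ exponentially in size.

\begin{theorem}\label{thm:bip}
Let $1\leq s\leq t$ and $t\geq2$. If $t\leq\max\{2s,\,2^s/(64s^4)\}$, then
\[\pi_{K_{s,t}}(\mathcal T_{s+t})=\frac12.\]
If $t\geq2^{s+1}-1$, then $\pi_{K_{s,t}}(\mathcal T_{s+t})>1/2$.
\end{theorem}

Thus the least $s$ for which $K_{s,t}$ has threshold $1/2$ is $\log_2t+O(\log\log t)$. If every component of an $r$-vertex graph has order at most $2r/3$, then the components can be split into two groups, each with at least $r/3$ vertices. We therefore obtain an extension of Theorem~\ref{thm:BFS} for every $r$.

\begin{corollary}
Let $M\subseteq K_r$ have at least one edge and no component of order greater than $2r/3$. Then $\pi_{K_r-M}(\mathcal T_r)=1/2$.
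\end{corollary}

Theorem~\ref{thm:BFS} concerns the non-complete graphs with $\delta(H)\geq r-2$. For large $r$ we determine the right minimum degree condition to within one.

\begin{theorem}\label{thm:degree}
For all sufficiently large $r$, every non-complete $r$-vertex graph $H$ with $\delta(H)\geq r/2+1$ satisfies $\pi_H(\mathcal T_r)=1/2$. For every $r\geq5$ there is a connected $r$-vertex graph $H$ with $\delta(H)=\lceil r/2\rceil-1$ and $\pi_H(\mathcal T_r)>1/2$.
\end{theorem}

The value $\delta(H)=\lceil r/2\rceil$ remains undecided. The proof of Theorem~\ref{thm:degree} rests on a result that applies to much sparser host graphs. The \emph{isoperimetric number} $i(H)$ is the largest $h$ such that every set $I$ of at most half the vertices of $H$ sends at least $h|I|$ edges to its complement.

\begin{theorem}\label{thm:exp}
There is a constant $C$ such that every non-complete $r$-vertex graph $H$ with $i(H)\geq Cr^{2/3}$ satisfies $\pi_H(\mathcal T_r)=1/2$. There are arbitrarily large graphs $H$ with $i(H)=\Omega(r^{1/2})$ and $\pi_H(\mathcal T_r)>1/2$.
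\end{theorem}

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} contains the common lower bound and four lemmas. We prove Theorems~\ref{thm:bip} and~\ref{thm:exp} in Section~\ref{sec:trees}, and Theorem~\ref{thm:degree} in Section~\ref{sec:degree}. Section~\ref{sec:open} records what is left open.

\subsection{Notions and notation}
We refer to both $j$ and $V_j$ as a part. For $Z\subseteq V(H)$ put $V_Z:=\bigcup_{j\in Z}V_j$. A set or subgraph of $G$ is \emph{rainbow} if it has at most one vertex in each part. We write $N(X)$ for the set of vertices with a neighbour in $X$, and say that $X$ \emph{sees} $j$ if $N(X)$ meets $V_j$. A rainbow tree that meets or sees every part extends to a connected transversal by adding leaves. Set
\begin{gather*}
\deg_Z(v):=w(N(v)\cap V_Z),\qquad \ov_Z(u,v):=w(N(u)\cap N(v)\cap V_Z),\\
\gap_Z(X):=w(V_Z\setminus N(X)).
\end{gather*}
The number of parts of $Z$ not seen by $X$ is at most $\gap_Z(X)$.

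A \emph{majority set} is a subset of a part of weight greater than $1/2$. Logarithms are to base $2$. Except in constructions, $G$ always denotes an $H$-partite graph with $d_H(G)>1/2$.

\section{Preliminaries}\label{sec:prelim}
\subsection{The lower bound}
We recall from~\cite{BFS} why $\pi_H(\mathcal T_r)\geq1/2$ if $H$ has a non-edge $ab$. Let $V_a=\{x\}$ and $V_b=\{y\}$, let every other part be a copy of $\{x,y\}$ with equal weights, and join equal letters in adjacent parts. The density is at least $1/2$, and no path joins $V_a$ to $V_b$. Hence the equalities in our theorems only require upper bounds.

\subsection{Majority sets}
A majority set in $V_j$ sees every $H$-neighbour of $j$. This observation drives the proof of Theorem~\ref{thm:BFS} in~\cite{BFS}. The next two lemmas produce majority sets from an extremal choice.

\begin{lemma}\label{lem:centre}
Let $L$ and $Z$ be non-empty sets of parts, completely joined in $H$, and let $v\in V_L$ maximise $\deg_Z$. Call $v$ a \emph{$Z$-centre}, and call $u\in V_L$ a \emph{partner} of $v$ if $\deg_Z(u)+\deg_Z(v)>|Z|$. Then $\gap_Z(v)<|Z|/2$, the partners form a majority set in each part of $L$, and every partner $u$ satisfies
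\begin{equation}\label{eq:partner}
0\leq\gap_Z(\{u,v\})<\ov_Z(u,v).
\end{equation}
\end{lemma}
\begin{proof}
In each part of $L$, the weighted average of $\deg_Z$ exceeds $|Z|/2$. Thus $D:=\deg_Z(v)>|Z|/2$. All degrees are at most $D$, and those of non-partners are at most $|Z|-D$, so the non-partners have weight less than $1/2$. Finally, $\gap_Z(\{u,v\})=|Z|-\deg_Z(u)-D+\ov_Z(u,v)$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $X_j\subseteq V_j$ and $X_{j'}\subseteq V_{j'}$ be majority sets in distinct parts, and let $L$ be a non-empty set of common neighbours of $j$ and $j'$. There is $g\in L$ such that, for every $k\in L\setminus\{g\}$, the vertices of $V_k$ joined to $X_j\cup X_{j'}$ by a rainbow path within the parts $j,j',g,k$ form a majority set.
\end{lemma}
\begin{proof}
For $k\in L$, let $F_j^k$ consist of $X_j$ and the vertices of $V_j$ with a neighbour in $N(X_{j'})\cap V_k$. Define $F_{j'}^k$ symmetrically, and put $\phi_k:=w(F_j^k)+w(F_{j'}^k)>1$.

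Every $v\in V_k$ has $\deg_{\{j,j'\}}(v)\leq\phi_k$. This is clear if $v$ has neighbours in both $X_j$ and $X_{j'}$. If it has neighbours in neither, its degree is below $1$. If it has neighbours in just one, say $X_j$, its degree is at most $1+w(F_{j'}^k)-w(X_{j'})\leq\phi_k$.

Choose $g$ to maximise $\phi_g$, and let $k\neq g$. Each vertex of $V_k$ with a neighbour in $F_j^g\cup F_{j'}^g$ has a path as required. Such vertices have degree at most $\phi_g$, and the others have degree at most $2-\phi_g$. The average degree exceeds $1$, so the others have weight less than $1/2$.
\end{proof}

\subsection{Making connections}
\begin{lemma}\label{lem:hit}
If $O_1,\dots,O_k\subseteq V(G)$ each have weight greater than $(k-1)/2$, then some rainbow subset of their union meets all of them.
\end{lemma}
\begin{proof}
We use induction, the cases $k\leq1$ being trivial. If two of the sets share a vertex, choose it and delete its part from the other $k-2$ sets. These retain weight greater than $(k-3)/2$, so induction applies. If the sets are pairwise disjoint, then any $m\geq1$ of them have total weight greater than $m(k-1)/2\geq m-1$, and so meet at least $m$ parts. Now apply Hall's theorem.
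\end{proof}

For cycles of length four, part (i) of the next lemma is contained in a lemma of McGuigan~\cite[Lemma 2.3]{McG}.

\begin{lemma}\label{lem:colour}
Suppose that some parts are coloured red or blue, and that in each coloured part $j$ a majority set $X_j$ is given the same colour. If no rainbow path on at most five vertices joins a red vertex to a blue vertex, then
\begin{enumerate}[(i)]
\item the edges of $H$ between red and blue parts form a forest;
\item no two vertices of $H$ have two red and two blue common neighbours.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Splitting vertices into twins and shrinking the sets $X_j$, we may assume that $w(X_j)=1/2$. Suppose that $1,\dots,m$ is a cycle whose colours alternate, with indices taken modulo $m$. Put $P_j:=N(X_{j-1})\cap V_j$ and $Q_j:=N(X_{j+1})\cap V_j$. These sets avoid $X_j$, so their weights $p_j,q_j$ are at most $1/2$. An edge between $P_j$ and $Q_{j+1}$ would give a forbidden path from $X_{j-1}$ to $X_{j+2}$. Hence
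\[e(V_j,V_{j+1})\leq\tfrac12p_{j+1}+\tfrac12q_j+\tfrac14-p_jq_{j+1}.\]
Summing round the cycle gives the contradiction
\[\frac m2<\sum_j\Bigl(\tfrac12-\bigl(\tfrac12-p_j\bigr)\bigl(\tfrac12-q_{j+1}\bigr)\Bigr)\leq\frac m2.\]

(ii) Suppose that $a,b$ have red common neighbours $1,2$ and blue common neighbours $3,4$. Put $Y_j:=N(X_j)\cap(V_a\cup V_b)$. The sets $Y:=Y_1\cup Y_2$ and $Y':=Y_3\cup Y_4$ are disjoint. Let $\mu$ be the probability measure equal to $\lambda w$ on $V_a$ and $(1-\lambda)w$ on $V_b$, where $\lambda\in[0,1]$ is chosen so that $Y\cup Y'$ has equal measure in the two parts. By symmetry assume that $\mu(Y)\leq\mu(Y')$ and $\mu(Y_1)\leq\mu(Y_2)=:y$. Then $y\leq1/2$.

A vertex $v\in V_1$ cannot have a neighbour in $Y_2$ and a neighbour in $Y'$ lying in different parts. So $N(v)$ avoids $Y_2$, or avoids $Y'$, or avoids the intersection of $Y_2\cup Y'$ with one of $V_a,V_b$. A set of the last kind has measure at least
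\[\tfrac12\bigl(\mu(Y)+\mu(Y')\bigr)-\mu(Y\setminus Y_2)\geq y.\]
Thus $\mu(N(v))\leq1-y$ for all $v\in V_1$, while $\mu(N(v))\leq y$ on the majority set $X_1$. The average of $\mu(N(v))$ over $V_1$ is therefore at most $1/2$, contradicting $d_H(G)>1/2$.
\end{proof}

\section{Transversal trees in $H$-partite graphs}\label{sec:trees}
\subsection{$K_{s,t}$-partite graphs}
In this subsection $H=K_{s,t}$, with $s$ \emph{left} parts and $t$ \emph{right} parts.

\begin{construction}\label{con:linear}
Let $t\geq2^{s+1}-1$. Each right part is a single vertex labelled by a non-zero vector of $\mathbb F_2^{s+1}$, and every such vector is used. Each left part is a uniformly weighted copy of the set of non-zero linear functionals on $\mathbb F_2^{s+1}$. Join $\varphi$ to $x$ when $\varphi(x)=1$.
\end{construction}

The density is $2^s/(2^{s+1}-1)>1/2$. Any $s$ functionals vanish on a common non-zero vector, so every transversal has an isolated vertex.

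For the upper bound, we first find a tree that sees prescribed right parts. Define
\[f(0)=0,\qquad f(1)=1,\qquad f(\ell+2)=2f(\ell)+2.\]
By induction, $f(\ell+1)\geq2\ell$ for all $\ell$, and $f(\ell)\geq2^{(\ell+1)/2}$ for $\ell\geq3$.

Suppose we are given a non-empty set $Z$ of right parts, and $\ell$ left parts in each of which a majority set is \emph{marked}. A \emph{cover} of $Z$ is a rainbow tree within these parts that sees every part of $Z$, contains a marked vertex, and has exactly one more left vertex than it has right vertices.

\begin{lemma}\label{lem:cover}
A cover exists if \textup{(a)} $|Z|\leq f(\ell)$, or \textup{(b)} $|Z|\leq2^\ell/(64\ell^4)$.
\end{lemma}
\begin{proof}
(a) If $\ell=1$ then $|Z|=1$, and some marked vertex sees this part. Let $\ell\geq2$, and take a $Z$-centre $v$. Two majority sets in one part intersect, so another left part contains a marked partner $u$. If $\{u,v\}$ sees all of $Z$, join $u$ to $v$ through a common neighbour in $V_Z$.

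Otherwise $\ov_Z(u,v)>1$ by~\eqref{eq:partner}. The set $Z'\subseteq Z$ of parts not seen by $v$ satisfies $1\leq|Z'|<|Z|/2\leq f(\ell-2)+1$. In the other $\ell-2$ left parts, mark the partners of $v$ instead. Induction gives a cover of $Z'$ containing a partner $u'$. Join $u'$ to $v$ through a common neighbour in $V_Z$, and then join $u$ to $v$ through one in a different part. Neither of these vertices lies in $V_{Z'}$, so we have a cover of $Z$.

(b) The hypothesis implies $\ell\geq4\log\ell+6$. By (a), any non-empty set of at most $\ell^2$ right parts has a cover using any $\lfloor4\log\ell\rfloor$ left parts, with any choice of marked majority sets. So assume $|Z|>\ell^2$, and take a $Z$-centre $v$.

Suppose first that some partner $u'$ outside the part of $v$ has $\ov_Z(u',v)\leq\ell$. Choose a marked partner $u$ in a third part, and replace $u'$ by $u$ if $\ov_Z(u,v)\leq2$. The set $Y\subseteq Z$ of parts not seen by $\{u',v\}$ has $|Y|<\ov_Z(u',v)\leq\ell$. If $Y\neq\emptyset$, use further left parts to find a cover of $Y$ containing a partner $u''$ of $v$. Now join $u''$ (if present), $u'$, and $u$ (if $u\neq u'$) to $v$, in that order, through common neighbours in distinct parts of $Z\setminus Y$. This is possible because $\ov_Z(u',v)>1$ when $u''$ is present, and $\ov_Z(u,v)>2$ when $u\neq u'$. The result is a cover.

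We may thus assume that every partner $u$ outside the part of $v$ has $\ov_Z(u,v)>\ell$. We grow a rainbow tree $T$, starting with a three-vertex path from $v$ through $V_Z$ to a marked partner. Let $Y\subseteq Z$ be the set of parts that $T$ does not currently see. A vertex $u$ in an unused left part is \emph{anchored} if $\ov_Z(u,x)>\ell$ for some left vertex $x$ of $T$. The anchored vertices form a majority set in every unused left part. Since $T$ will always have fewer than $\ell$ right vertices, any anchored vertex can be attached through an unused part of $Z\setminus Y$. While $|Y|\geq\ell^2$, perform one of the following steps.

\emph{Step 1.} If some anchored vertex has $\deg_Y\geq(1/2-1/\ell)|Y|$, attach it. This multiplies $|Y|$ by at most $1/2+1/\ell$.

\emph{Step 2.} Otherwise take a $Y$-centre $v'$ among the unused left parts, and an anchored partner $u'$ of $v'$ in another unused part. Attach $u'$, and then join $v'$ to $u'$ through $V_Y$.

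Consider a left part that is still unused after an application of Step 2. Before the step, the density condition forces its unanchored vertices to have weight greater than $1/\ell$. As their weight is below $1/2$, it also forces their average $\deg_Y$ to exceed $(1/2+1/\ell)|Y|$. They all have degree at most $D:=\deg_Y(v')$, and those that remain unanchored have degree at most $|Y|-D+\ell$. If the latter carried at least half of the unanchored weight, the average would be at most $(|Y|+\ell)/2$, which is too small. So each application of Step 2 at least halves the unanchored weight, and there are at most $\log\ell$ applications.

Since $(1+2/\ell)^\ell<8$, just before the $k$th application of Step 1 we have $\ell^2\leq|Y|\leq2^{4-k}|Z|$. Hence Step 1 is applied at most $\log(|Z|/\ell^2)+4\leq\ell-6\log\ell-2$ times. At least $4\log\ell$ left parts therefore remain unused throughout, and the process ends with $|Y|<\ell^2$. If $Y\neq\emptyset$, use (a) to find a cover of $Y$ containing an anchored vertex, and attach it to $T$.
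\end{proof}

Next we show how to attach the remaining left parts.

\begin{lemma}\label{lem:finish}
Let $T$ be a rainbow tree avoiding exactly $\ell$ left parts and a set $Z$ of at least $\ell$ right parts. If $\gap_Z(T)\leq|Z|/2$, then $T$ extends to a rainbow tree meeting every left part.
\end{lemma}
\begin{proof}
We use induction on $\ell$. In each unused left part choose $u_i$ with $\deg_Z(u_i)>|Z|/2$, and put $O_i:=N(u_i)\cap N(T)\cap V_Z$. As in~\eqref{eq:partner}, $0\leq\gap_Z(T\cup\{u_i\})<w(O_i)$. If every $O_i$ has weight greater than $(\ell-1)/2$, then Lemma~\ref{lem:hit} attaches all the $u_i$ at once. Otherwise attach one $u_i$ with $w(O_i)\leq(\ell-1)/2$ through a vertex of $O_i$. The gap on the remaining $|Z|-1$ parts is less than $(|Z|-1)/2$, so induction applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Construction~\ref{con:linear} gives the second assertion. For the first, let $R$ be the set of right parts, let $v$ be an $R$-centre, and let $Z$ be the set of right parts that $v$ does not see. If $Z=\emptyset$, apply Lemma~\ref{lem:finish} to the tree $\{v\}$.

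Otherwise $1\leq|Z|<t/2$. Since $2s\leq f(s+1)=2f(s-1)+2$, Lemma~\ref{lem:cover} applies to $Z$ and the other $s-1$ left parts. It gives a cover $T'$ of $Z$ containing a partner $u_0$ of $v$. Suppose that $T'\cup\{v\}$ leaves $\ell$ left parts and $m$ right parts unused. Then $m\geq\ell+2$, as $t\geq s$. Choose partners $u_1,\dots,u_\ell$ in the unused left parts, and put $O_i:=N(u_i)\cap N(v)$ for $0\leq i\leq\ell$. These sets are non-empty and avoid $V_Z$. There are three cases.
\begin{itemize}
\item If $w(O_i)>\ell/2$ for all $i$, then Lemma~\ref{lem:hit} joins $T',u_1,\dots,u_\ell$ to $v$.
\item If $w(O_0)\leq(\ell+1)/2$, join $T'$ to $v$ through $O_0$. By~\eqref{eq:partner} the gap is less than $(m-1)/2$, so Lemma~\ref{lem:finish} applies.
\item Otherwise $w(O_i)\leq\ell/2$ for some $i\geq1$, and $w(O_0)>1$. Join $u_i$ and $T'$ to $v$ through different parts. The gap is less than $\ell/2\leq(m-2)/2$, so Lemma~\ref{lem:finish} applies again.
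\end{itemize}
In each case we obtain a rainbow tree that meets every left part and sees every right part.
\end{proof}

\subsection{Expanding host graphs}
The following example is in the spirit of the layered $1$-independent measures of Day, Falgas-Ravry and Hancock~\cite{DFH}.

\begin{construction}\label{con:plane}
Let $H$ be the incidence graph of a projective plane of order $p$, and fix a point $o$. Put $V_o=\{y\}$. A line through $o$ has part $\{x,y\}$ with weights $2/5,3/5$. Every other point has part $\{x,z\}$ with weights $3/4,1/4$, and every other line has part $\{x\}$. Join equal letters in adjacent parts. For each point $a\neq o$, also join $z\in V_a$ to both vertices in the part of the line $oa$.
\end{construction}

The density is $11/20$. In a transversal every $z$ is a leaf, so the component meeting $V_o$ contains no $x$, and the transversal is disconnected. The graph $H$ is $(p+1)$-regular with second eigenvalue $\sqrt p$. The eigenvalue bound for the isoperimetric number~\cite{Mohar} thus gives $i(H)\geq(p+1-\sqrt p)/2=\Omega(\sqrt r)$.

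Like the arguments of~\cite{LMP,McG}, our upper bound starts from a few connected structures and then attaches the remaining parts. We prove it in a form suited to Section~\ref{sec:degree}.

\begin{proposition}\label{prop:tree}
There is an absolute constant $C$ with the following property. Let $H$ have $r$ vertices, let $J\subseteq V(H)$, and let $q\geq\max\{r^{2/3},r-|J|\}$ and $h\geq Cq$. Suppose that $i(H[J])\geq h$ and that every vertex of $H$ has at least $h$ neighbours in $J$. Then there are a set $U\subseteq J$ with $|U|\leq Cq$, a rainbow tree $T$ within $V_U$, and a set $X\subseteq V_{J\setminus U}$ such that
\begin{enumerate}[(i)]
\item $T$ sees every part;
\item every vertex of $X$ has neighbours in $N(T)$ in at least $20$ parts of $J\setminus U$;
\item all but $O(qr)$ edges of $H[J]$ have an end $j$ for which $X\cap V_j$ is a majority set.
\end{enumerate}
\end{proposition}
\begin{proof}
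Put $K:=r^{1/3}$. Choose a rainbow forest $F$ within $V_J$, possibly empty and not necessarily induced, to maximise
\[w(N(F)\cap V_J)-K|V(F)|-6K\cdot(\text{number of components of }F).\]
Let $T_1,T_2,\dots$ be its components and $S$ the set of parts it meets. Comparison with the empty forest gives $|S|\leq r/K\leq q$. Maximality also gives:
\begin{enumerate}[(F1)]
\item for $v\in V_{J\setminus S}$, the neighbours of $v$ in $V_J\setminus N(F)$ have weight at most $7K$;
\item for $c\neq c'$, no rainbow path on at most five vertices of $V_{J\setminus S}$ joins $N(T_c)$ to $N(T_{c'})$.
\end{enumerate}
In particular the sets $N(T_c)\cap V_{J\setminus S}$ are pairwise disjoint.

Fix for now any $U$ with $S\subseteq U\subseteq J$ and $|U|\leq h/4$. Put $J':=J\setminus U$, so that $i(H[J'])\geq h/2$ and $|J'|\geq h/2$. In the next three stages we work inside $G[V_{J'}]$.

\medskip\noindent\textbf{Classes.}
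Let $N_c:=N(T_c)\cap V_{J'}$. Let the \emph{class} $X^c$ consist of the vertices with neighbours in $N_c$ in at least $20$ parts, and let $M$ consist of the vertices in no class. By (F2), if the neighbours of a vertex in $\bigcup_cN_c$ occupy at least two parts, then they all belong to one $N_c$. So the classes are disjoint, and (F1) gives
\begin{equation}\label{eq:small}
\deg_{J'}(v)\leq19+7K\leq26K\quad(v\in M),\qquad e(X^c,V_{J'}\setminus N_c)\leq7Kr.
\end{equation}
A rainbow path on at most three vertices from $X^c$ to $X^{c'}$ extends to one on at most five vertices from $N_c$ to $N_{c'}$. Hence:
\begin{enumerate}
\item[(F3)] no edge joins different classes, and if a vertex has neighbours in two different classes, then all its neighbours outside $M$ lie in one part.
\end{enumerate}

\noindent\textbf{A dominant class.}
Write $X_j^c:=X^c\cap V_j$, $x_j^c:=w(X_j^c)$ and $s_j:=\sum_cx_j^c$. Call an edge $jk$ of $H[J']$ \emph{good} if
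\[e(M\cap V_j,V_k)\leq\frac{1-s_j}4\quad\text{and}\quad e(M\cap V_k,V_j)\leq\frac{1-s_k}4,\]
and \emph{bad} otherwise. Since $w(M\cap V_j)=1-s_j$, \eqref{eq:small} shows that for each $j$ the first inequality fails for at most $104K$ values of $k$. So there are at most $104Kr$ bad edges. For a good edge, (F3) and the density condition give
\begin{equation}\label{eq:good}
\sum_cx_j^cx_k^c\geq\sum_ce(X_j^c,X_k^c)>\frac{s_j+s_k}4\geq\frac{s_js_k}2.
\end{equation}
Thus $x_j^c>s_j/2$ for a unique $c$, which we call the \emph{label} of $j$. The part $k$ has the same label, as otherwise the left side of~\eqref{eq:good} would be at most $x_j^cx_k^c+(s_j-x_j^c)(s_k-x_k^c)\leq s_js_k/2$. Moreover, for this $c$,
\begin{equation}\label{eq:big}
\max\{x_j^c,x_k^c\}>\frac12\qquad\text{and}\qquad e(X_j^c,X_k^c)>\frac18.
\end{equation}
Indeed, if the first inequality failed, the left side of~\eqref{eq:good} would be at most $\min\{s_j,s_k\}/2$. For the second, the other classes contribute at most $s_js_k/4$ to the middle sum in~\eqref{eq:good}, and $s_j+s_k-s_js_k\geq\max\{s_j,s_k\}>1/2$.

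Consider the graph of good edges on $J'$. If $I$ is a union of its components and $|I|\leq|J'|/2$, then expansion gives $|I|\leq208Kr/h$. Since $Kr/h\leq q/C$, this bound is less than $|J'|/4$ for large $C$. It follows that one component contains all but at most $208Kr/h$ parts of $J'$. Call its label $c$ \emph{dominant for $U$}.

A part $j$ in this component is \emph{regular} if it lies on at least $h/4$ good edges and $w(N_c\cap V_j)\geq1/16$. A part failing the first condition lies on at least $h/4$ bad edges, so there are $O(Kr/h)$ such parts. By~\eqref{eq:big}, a part of the component failing only the second condition contributes at least $h/64$ to $e(X^c,V_{J'}\setminus N_c)$. By~\eqref{eq:small} there are $O(Kr/h)$ of these too. For large $C$, therefore, all but at most $q$ parts of $J'$ are regular.

\medskip\noindent\textbf{Reaching a majority.}
We claim that $R:=N(X^c)\cap V_j$ is a majority set for each regular $j$. Let $P_k$ be the set of vertices of $R$ with a neighbour in $V_k$ belonging to a class other than $X^c$. By (F3), all neighbours of $P_k$ outside $M$ lie in $V_k$; in particular the sets $P_k$ are disjoint. Choose distinct good edges $jk,jk'$ with $w(P_k)\leq w(P_{k'})$, and put $x:=x_k^c>s_k/2$.

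The weighted degree into $V_k\setminus M$ is at most $2x$ on $P_k$, zero on $P_{k'}$, at most $x$ on the rest of $R$, and at most $s_k-x$ on $V_j\setminus R$. Therefore
\[\frac12<e(V_j,V_k)\leq w(R)x+(1-w(R))(s_k-x)+\frac{1-s_k}4.\]
If $w(R)\leq1/2$, the right side is at most $s_k/2+(1-s_k)/4\leq1/2$. This proves the claim.

\medskip\noindent\textbf{Seeing every part.}
Start with $U=S$ and $T'_c=T_c$ for every $c$. The classes are always defined from the original trees $T_c$ and the current set $U$. Let $c$ be dominant for $U$, and stop if $T'_c$ sees every part. Otherwise take a part $k$ that it does not see. As $|U|+q<h$, this part has a regular neighbour $j$. By the claim, some $u\in N(X^c)\cap V_j$ sees $k$. Choose a rainbow path $yxu$ within $V_{J'}$ with $x\in X^c$ and $y\in N_c$. Attach it to $T'_c$, add its three parts to $U$, and repeat.

We must check that $|U|\leq h/4$ throughout. A dominant index has $w(N_c)\geq(|J'|-q)/16\geq|J|/32$, so by disjointness at most $32$ indices are ever dominant. When $c$ first becomes dominant, $T_c$ sees all but at most $|U|+2q$ parts. All the steps that extend $T'_c$ then add at most three times this number of parts. By induction on $m$, as long as at most $m$ indices have been dominant, we have $|U|+2q\leq3\cdot4^mq$. Thus $|U|\leq4^{33}q\leq h/4$ if $C\geq4^{34}$.

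When the process stops, take $T:=T'_c$ and $X:=X^c$. Properties (i) and (ii) hold by construction. Property (iii) follows from~\eqref{eq:big}, since all but $O(qr)$ edges of $H[J]$ are good edges between regular parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Apply Proposition~\ref{prop:tree} with $J=V(H)$, $q=r^{2/3}$ and $h=i(H)\leq\delta(H)$. The tree $T$ extends to a connected transversal. Construction~\ref{con:plane} gives the second assertion.
\end{proof}

\section{Host graphs of large minimum degree}\label{sec:degree}
We first adapt the construction for $K_r$ in~\cite{BFS} to a host graph with a cut vertex.

\begin{construction}\label{con:cut}
For $r\geq5$, let $H$ consist of two disjoint cliques, called sides, of orders $\lfloor(r-1)/2\rfloor$ and $\lceil(r-1)/2\rceil$, and a vertex $0$ joined to everything. For $j\neq0$ let $V_j=\{x_j,y_j\}$ with weights $3/4,1/4$, and join $x_j$ to $x_k$ when $j\neq k$ are on the same side. Let $V_0=\{v_j:j\neq0\}$, where the vertices indexed by each side share weight $1/2$ equally. Join $v_j$ to every vertex on the side opposite to $j$, and to $y_k$ for each $k\neq j$ on the same side as $j$.
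\end{construction}

Here $\delta(H)=\lceil r/2\rceil-1$, and all densities exceed $1/2$. In a transversal containing $v_j$, no path joins $v_j$ to the vertex chosen from $V_j$.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Construction~\ref{con:cut} gives the second assertion. For the first, let $\delta(H)\geq r/2+1$, and suppose that $G$ has no connected transversal. Fix a sufficiently small absolute constant $\varepsilon>0$, and let $r\to\infty$. Constants in $O(\cdot)$ do not depend on $\varepsilon$. We count each vertex as a non-neighbour of itself.

\medskip\noindent\textbf{Two near-cliques.}
By Theorem~\ref{thm:exp}, some set $I$ with $|I|\leq r/2$ sends fewer than $Cr^{2/3}|I|$ edges to its complement $\bar I$. The degree condition forces $|I|\geq r/2-Cr^{2/3}$. Let $A$ be the set of vertices with fewer than $\varepsilon r$ neighbours in $\bar I$, let $B$ be the set with fewer than $\varepsilon r$ neighbours in $I$, and let $W$ be the rest. These sets partition $V(H)$, and $A\triangle I$, $B\triangle\bar I$ and $W$ have size $o(r^{0.7})$. Consequently:
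\begin{itemize}
\item each vertex of $A$ has at most $2\varepsilon r$ non-neighbours in $A$ and at most $2\varepsilon r$ neighbours outside $A$, and likewise for $B$;
\item $H[A]$ and $H[B]$ have $o(r^2)$ non-edges, and $o(r^2)$ edges join $A$ to $B$;
\item each vertex of $W$ has at least $\varepsilon r/2$ neighbours in each of $A$ and $B$.
\end{itemize}

Every non-adjacent pair $(a,b)\in A\times B$ has at least four common neighbours; fix four of them. The \emph{load} of a vertex is the number of pairs for which it was fixed. The total load is at most $r^2$, and each vertex of $A\cup B$ has load at most $2\varepsilon r^2$.

We set aside the vertices of largest load, so that our trees do not use them. Rank the vertices by decreasing load, and put $q_m:=\lceil r^{0.7}\rceil(2\lceil\log r\rceil)^m$. The number of intervals of ranks $(q_m,q_{m+1}]$ below $r^{0.9}$ tends to infinity, so one of them has total load $o(r^2)$. Let $q$ be its left endpoint, and let $Q$ consist of $W$ and the first $q$ vertices. Then $|Q|\leq2q=o(r)$, and any $O(q)$ vertices outside $Q$ have total load $o(r^2)$.

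\medskip\noindent\textbf{Colouring the parts.}
Apply Proposition~\ref{prop:tree} to $H[A\cup W]$ with $J=A\setminus Q$, and to $H[B]$ with $J=B\setminus Q$. In both cases use $2q$ in place of $q$, and $h=\varepsilon r/4$; the hypotheses follow from the properties listed above. We obtain $U_A,T_A,X_A$ and $U_B,T_B,X_B$. Together the two trees see every part, and $U_A\cup U_B$ has load $o(r^2)$.

Since $H[A]$ has $o(r^2)$ non-edges, property (iii) of the proposition shows that $X_A\cap V_j$ is a majority set for all but $o(r)$ parts $j\in A$. Also, all but $o(r)$ parts of $A$ have $o(r)$ non-neighbours in $A$. Choose distinct $j,j'$ at random among the parts with both properties. A given vertex of $A$ fails to be a common neighbour of $j,j'$ with probability $O(\varepsilon)$. We can therefore fix $j,j'$ so that the vertices of $A$ which are not common neighbours have total load $O(\varepsilon r^2)$. There are $o(r)$ such vertices.

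Apply Lemma~\ref{lem:spread} to $X_A\cap V_j$ and $X_A\cap V_{j'}$, with $L$ the set of common neighbours in $A\setminus U_A$. Colour the parts of $A':=L\setminus\{g\}$, and the majority sets provided by the lemma, red. Define $B'\subseteq B$ in the same way and colour it blue. Put $H':=H[A'\cup B'\cup W]$ and $n:=r/2$. Then $|A'|,|B'|=n+o(n)$, and the vertices outside $H'$ have total load $O(\varepsilon r^2)$.

Suppose that a rainbow path on at most five vertices, within the parts of $H'$, joins red to blue. Lemma~\ref{lem:spread} extends it to a rainbow path from $X_A$ to $X_B$ on at most eleven vertices, avoiding the parts of $U_A\cup U_B$. By property (ii) of the proposition, its ends can be joined to $T_A$ and $T_B$ through two further parts. The resulting rainbow tree sees every part, a contradiction. So Lemma~\ref{lem:colour} applies to $H'$. The edges between $A'$ and $B'$ form a forest $\Gamma$, and
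\begin{equation}\label{eq:free}
\text{no two vertices of $H'$ have two common neighbours in each of $A'$ and $B'$.}
\end{equation}

\noindent\textbf{Counting common neighbours.}
For $z\in W$, the set $(N_H(z)\cap A')\times(N_H(z)\cap B')$ has size at least $(\varepsilon r/3)^2$. By~\eqref{eq:free}, two such sets share at most $r$ pairs. Inclusion--exclusion gives $|W|=O(\varepsilon^{-2})$, and so only $o(r^2)$ pairs in $A'\times B'$ have two common neighbours in $W$.

Write $d$ for degree in $\Gamma$, and $m(a,b)$ for the number of common neighbours of $a$ and $b$ in $W$. Call $(a,b)\in A'\times B'$ \emph{normal} if
\[d(a)+d(b)+m(a,b)\geq4\qquad\text{and}\qquad m(a,b)\leq1.\]
The first inequality holds whenever the four fixed common neighbours lie in $H'$. Hence all but $O(\varepsilon r^2)$ pairs are normal.

A pair with $d(a),d(b)\leq1$ is not normal. By symmetry we may thus assume that only $O(\sqrt\varepsilon\,r)$ vertices of $A'$ have $d(a)\leq1$. As $\Gamma$ has fewer than $2n$ edges, only $O(\sqrt\varepsilon\,r)$ vertices of $A'$ have $d(a)\geq3$. Call $a\in A'$ \emph{ordinary} if $d(a)=2$ and $(a,b)$ is normal for all but at most $n/10$ vertices $b\in B'$. There are at least $0.9n$ ordinary vertices.

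Let $B_2:=\{b\in B':d(b)\geq2\}$. The ordinary vertices lie on at least $1.8n$ edges of $\Gamma$, so they send at least $n/2$ edges to $B_2$. Fix two $\Gamma$-neighbours of each vertex of $B_2$. Choose an ordinary $a$ and a vertex $b\in B_2$ uniformly and independently. By~\eqref{eq:free}, at least one of the following events occurs:
\begin{enumerate}[(E1)]
\item $a$ is a non-neighbour in $H$ of one of the two fixed $\Gamma$-neighbours of $b$;
\item $b$ is a non-neighbour in $H$ of one of the two $\Gamma$-neighbours of $a$.
\end{enumerate}
Event (E1) has probability $O(\varepsilon)$, so (E2) has probability at least $1/2$. On the other hand, (E2) has probability at most $4\varepsilon r/|B_2|$. Hence $|B_2|\leq8\varepsilon r$.

It follows that each ordinary $a$ forms a normal pair with at least $n/2$ vertices of $B'\setminus B_2$. Each of these has a neighbour in $W\cap N_H(a)$. Now fix $b_0\in B'$. It has at most $2\varepsilon r$ non-neighbours in $B'$, and $|W|$ is bounded. So for each ordinary $a$, some $z_a\in W\cap N_H(a)$ has two common neighbours with $b_0$ in $B'$. By~\eqref{eq:free}, distinct ordinary $\Gamma$-neighbours $a$ of $b_0$ give distinct vertices $z_a$. Thus every vertex of $B'$ has at most $|W|$ ordinary $\Gamma$-neighbours.

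This gives $|W|\,|B_2|\geq n/2$, so $B_2$ has size linear in $r$. It also shows that the number of pairs $(a,b)$ satisfying (E2) is at most $|W|$ times the number of ordered pairs of non-neighbours in $B$, which is $o(r^2)$. So (E2) has probability $o(1)$, a contradiction.
\end{proof}

\section{Further open problems}\label{sec:open}
\subsection{Dirac graphs}
We have not been able to remove the additive constant from Theorem~\ref{thm:degree}.
\begin{conjecture}
Every non-complete $r$-vertex graph $H$ with $\delta(H)\geq r/2$ satisfies $\pi_H(\mathcal T_r)=1/2$.
\end{conjecture}
By Theorem~\ref{thm:exp}, a counterexample would differ in $O(r^{5/3})$ edges from two disjoint cliques. A natural first case is that of two equal cliques joined by a perfect matching.

\subsection{Unbalanced and sparse host graphs}
Theorem~\ref{thm:bip} leaves a gap of a factor polynomial in $s$, and Theorem~\ref{thm:exp} leaves a gap in the exponent.
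\begin{question}
Is $\pi_{K_{s,t}}(\mathcal T_{s+t})=1/2$ whenever $2\leq s\leq t\leq2^s$?
\end{question}
\begin{question}
Can $r^{2/3}$ be replaced by $r^{1/2+o(1)}$ in Theorem~\ref{thm:exp}?
\end{question}

\end{document}
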